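\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\al{\alpha}\def\la{\lambda}\def\si{\sigma}\def\vp{\varphi}
\def\om{\omega}\def\ka{\kappa}\def\Om{\Omega}\def\La{\Lambda}
\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\N{\mathbb{N}}
\def\ba{\mathbf{a}}\def\fp{\mathfrak{p}}\def\ii{\mathrm{i}}
\def\Par{\mathcal{P}}

\begin{document}
\title[The Al-Salam--Chihara moment problem]{The Al-Salam--Chihara moment
problem in finitely and infinitely many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moment problem for the $q^{-1}$-Al-Salam--Chihara polynomials in $n$
variables, with parameters $a,b$ and Macdonald parameter $0<t<1$, has explicit
solutions on two-sided grids. We find all $p>0$ for which the polynomials are
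dense in the corresponding $L^p$-space. We also characterize all solutions
carried by a grid; there is only one precisely when $qab<t^{n-1}$. The proofs
rest on an explicit orthogonal basis of $L^2$, consisting of eigenfunctions of
a compact self-adjoint difference operator. As $n\to\infty$ the measures
converge, and the limiting functions still form an orthogonal basis. For $n=1$
and $a=-b$ the basis is due to Christiansen and Koelink.
\end{abstract}
\maketitle

\section{Introduction}

The Al-Salam--Chihara polynomials in base $q^{-1}>1$ depend on two parameters
$a,b$, and Askey and Ismail \cite[Thm.~3.2]{AI} decided when their moment
problem is indeterminate. For $a=b=0$ the $N$-extremal solutions were found by
Ismail and Masson \cite{IM}. They live on two-sided grids, and Christiansen and
Ismail \cite{CI} constructed solutions on the same grids for $a=-b$. For these
measures Christiansen and Koelink \cite[Thm.~3.9]{CK} proved that the
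polynomials are dense in $L^2$ only if $ab=0$. They showed that otherwise a
second family of polynomials, multiplied by an explicit function, completes
them to an orthogonal basis. The non-symmetric case was left open in
\cite[Rmk.~3.11]{CK}.

Bilateral orthogonality relations are now known for general $a,b$, see Cohl and
Volkmer \cite{CV} and references there, and Groenevelt \cite{G} obtained
another solution from the little $q$-Jacobi function transform. On one-sided
grids, completion by a second family occurs in \cite{AK}, \cite{OS}. General
criteria for weighted approximation on discrete subsets of the line are given
in \cite{BS}. All of this concerns one variable.

In this paper we strengthen both assertions of the theorem of Christiansen and
Koelink. We allow non-symmetric parameters, any number $n$ of variables and any
$0<t<1$. The density statement becomes a full classification: the polynomials
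are dense in $L^p$ exactly when $p<1$, or $p=1$ and $qab<t^{n-1}$, or $p\le2$
and $ab=0$. Behind the threshold at $p=1$ lies a description of all solutions
of the moment problem on the grid. The orthogonal basis extends to every $n$,
with $n+1$ families in place of two, and also to $n=\infty$.

The basis is built with the difference operators of Rains \cite{R1},
\cite{R2} and the $q$-integral of Okounkov \cite{Ok}. Rains generates the
Koornwinder polynomials by applying such operators to the constant function,
and we apply them to other initial functions as well. Orthogonality comes from
a limit of the $q$-Racah polynomials of van Diejen and Stokman \cite{vDS}, in
the spirit of \cite{S}. The main difficulty is to show that nothing is lost in
this limit. This is done in Lemma \ref{lem:key}, which also produces the
threshold. For $n\to\infty$ we use coherent families of measures, as Olshanski
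\cite{Ol} does for the big $q$-Jacobi weight.

Section \ref{sec:pol} introduces the polynomials and operators. In Section
\ref{sec:spec} we obtain the basis (Theorem \ref{thm:basis}), the solutions on
the grid (Theorem \ref{thm:solutions}) and the density theorem (Theorem
\ref{thm:Lp}). Section \ref{sec:infinite} treats infinitely many variables, and
Section \ref{sec:special} spells out the case $n=1$.

\section{Al-Salam--Chihara polynomials in several variables}\label{sec:pol}

Throughout, $0<q,t<1$ and $t=q^\theta$. The symbols $\lesssim$ and $\asymp$
denote one- and two-sided bounds up to positive constants. Let $\Par_n$ be the
set of integer vectors $\nu_1\ge\dots\ge\nu_n\ge0$, and put
$\eta_i=\eta_i(\nu)=q^{\nu_i}t^{n-i}$.

\subsection{Grids and weights}
For $z>0$ put
\[
x(z)=z-\tfrac1z,\quad \om(z)=z+\tfrac1z,\quad G(z)=z^{2\log_qz},\quad
\vp_a(z)=(qaz,-qa/z;q)_\infty,
\]
and $\chi_{a,b}(z)=e^{\pi\ii\log_qz}G(z)^{1/2}\vp_a(z)\vp_b(z)$. For a vector
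$z$, the symbols $\om,G,\vp_a,\chi_{a,b}$ mean products over the coordinates.
A \emph{polynomial} is a symmetric polynomial in $x(z_1),\dots,x(z_n)$. Thus,
in the elementary symmetric coordinates, we are dealing with an ordinary moment
problem on $\R^n$.

For $\al>0$ the grid is
\[
\Om_n(\al)=\{z\mid z_i=\al t^{i-1}q^{l_i},\ l_1\le\dots\le l_n,\ l_i\in\Z\},
\]
and $\Om_0$ is a point. With
\[
[u,v]_\ka=v^{-\ka}
\frac{(q^{(1-\ka)/2}v/u,\,-q^{(1-\ka)/2}uv;q)_\infty}
{(q^{(1+\ka)/2}v/u,\,-q^{(1+\ka)/2}uv;q)_\infty},
\qquad [u,v]_1=x(u)-x(v),
\]
and $\ba=(a,b,c,d)$ we define
\[
V(z)=\om(z)\prod_{i<j}[z_i,z_j]_1[z_i,z_j]_{2\theta-1},\qquad
W_\ba=VG\,\vp_a\vp_b\vp_c\vp_d .
\]
On the grid,
\begin{equation}\label{eq:V}
V(z)\asymp\om(z)\prod_{i<j}\max\bigl(\om(z_i),\om(z_j)\bigr)^{2\theta}
\le\om(z)^{1+2\theta(n-1)}.
\end{equation}
Let $ab\neq0$ and write $a^*=-1/(qa)$. Comparing values at $z$ and $z/q$ shows
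that $G\vp_a\vp_b\vp_{a^*}\vp_{b^*}$ is constant on each grid. It also shows
that, at the grid points where $\vp_a\vp_b\ne0$,
\begin{equation}\label{eq:growth}
|\vp_a/\vp_b|\asymp\om^{\log_q|b/a|},\qquad
|\chi_{a,b}|\asymp\om^{-\gamma},\quad \gamma=\log_q|qab|.
\end{equation}

We call $\fp=(a,b;\al)$ \emph{admissible} if $a+b$ and $ab$ are real and
\[
(1-az_i)(1-bz_i)>0,\quad(1+a/z_i)(1+b/z_i)>0
\qquad(z\in\Om_n(\al),\ 1\le i\le n).
\]
This holds for all $\al$ if $b=\bar a$ is non-real or zero. In the remaining
admissible cases $a,b$ are real, non-zero and of equal sign, and $q<a/b<1/q$.
For admissible $\fp$ the weight $W_{(a,b,0,0)}$ is positive and is
$\lesssim\om^CG^{1/2}$ for some $C$, so all its moments are finite. Let
$Z(\fp)$ be its total mass and $\rho^\fp=W_{(a,b,0,0)}/Z(\fp)$. We set
\[
\fp_\tau=(\tau^{-1/2}a,\tau^{-1/2}b;\tau^{1/2}\al),\qquad
\fp^*=(a^*,b^*;\al).
\]
If $\fp$ is admissible, then so are $\fp_q$, $\fp_{1/q}$ and (for $ab\neq0$)
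$\fp^*$, and $\fp_t$ is admissible in $n-1$ variables.

\subsection{Difference operators}
For $\si\in\{\pm1\}^n$ put $z_i'=z_iq^{-\si_i/2}$, $u_i=\si_iz_i^{\si_i}$ and
\[
C_\si(z)=\frac1{\om(z)}\prod_{i<j}\frac{t+u_iu_j}{1+u_iu_j}.
\]
We write $D$, $A(a,b)$ and $R(\ba)$ for the operator
\[
f\longmapsto\sum_\si C_\si(z)\Bigl(\prod_i\si_i\,g(u_i)\Bigr)f(z')
\]
with $g(u)$ equal to $1$, $(1-au)(1-bu)/u$ and
$(1-au)(1-bu)(1-cu)(1-du)/u^2$, respectively. For $z\in\Om_n(\al)$ we have
$C_\si(z)\asymp1/\om(z)$ if $z'\in\Om_n(q^{1/2}\al)$, and $C_\si(z)=0$
otherwise. So these operators map functions on $\Om_n(q^{1/2}\al)$ to functions
on $\Om_n(\al)$.

Checking one pair $i<j$ at a time gives $V(z)C_\si(z)=V(z')C_{-\si}(z')$. In
one variable,
\begin{equation}\label{eq:shift}
\begin{gathered}
G(z')=q^{1/2}u^{-2}G(z),\qquad \vp_{q^{-1/2}a}(z')=(1-au)\vp_a(z),\\
(1+qa/u)\,\vp_{q^{1/2}a}(z')=\vp_a(z).
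\end{gathered}
\end{equation}
With $\ba'=(q^{-1/2}a,q^{-1/2}b,q^{1/2}c,q^{1/2}d)$, the matrix entries
therefore satisfy
\begin{align}
W_\ba(z)\,A(a,b)(z,z')&=W_{\ba'}(z')\,A(q^{1/2}c,q^{1/2}d)(z',z),
\label{eq:adjA}\\
W_\ba(z)\,R(\ba)(z,z')&=(-1)^nq^{-n/2}\,W_{q^{-1/2}\ba}(z')\,D(z',z).
\label{eq:adjR}
\end{align}
Another consequence of \eqref{eq:shift} is
\begin{equation}\label{eq:gauge}
D(\chi_{q^{-1/2}a,q^{-1/2}b}\,f)=(-\ii q^{1/4})^n\chi_{a,b}\,A(a,b)f .
\end{equation}

Let $K_\nu(\ba)$ be the Koornwinder polynomial in the variables $\ii z_j$, with
parameters $-\ii\ba$ and bases $q^{-1},t^{-1}$, normalized to have leading term
$z^\nu$. It is symmetric in $a,b,c,d$, and regular unless
$abcd\in q^{\N_0}t^{\N_0}$, see \cite[\S4]{R2}. The Al-Salam--Chihara
polynomials are the $K_\nu(a,b,0,0)$. In our notation \cite[Cor.~2.4]{R2}
states that
\begin{equation}\label{eq:K}
\begin{split}
D\,K_\nu(\ba)&=q^{-|\nu|/2}\textstyle\prod_i(1-\eta_i)\,
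K_{\nu-1^n}(q^{-1/2}\ba),\\
A(a,b)\,K_\nu(\ba')&=q^{-|\nu|/2}\textstyle\prod_i(ab+\eta_i)\,K_\nu(\ba),\\
R(\ba)\,K_\nu(q^{-1/2}\ba)&=q^{-|\nu|/2}\textstyle\prod_i(abcd-\eta_i)\,
K_{\nu+1^n}(\ba).
\end{split}
\end{equation}
Hence $L(\ba)=t^{-\binom n2}A(a,c)A(q^{1/2}b,q^{1/2}d)$ satisfies
\begin{equation}\label{eq:E}
L(\ba)K_\nu(\ba)=E_\nu K_\nu(\ba),\qquad
E_\nu=\prod_i\frac{(\eta_i+ac)(\eta_i+qbd)}{\eta_i}.
\end{equation}
For $c\ne0$ and generic $a,b$ the $E_\nu$ are distinct. By \eqref{eq:adjA} the
matrix $W_\ba(z)L(\ba)(z,z'')$ is symmetric.

Summing \eqref{eq:adjA} over $z,z'$ with $c=d=0$ gives
$Z(\fp_q)=Z(\fp)\prod_{i=0}^{n-1}(1+abt^{-i})$. Iteration and dominated
convergence yield
\begin{equation}\label{eq:Z}
Z(a,b;\al)=Z(0,0;\al)\prod_{i=0}^{n-1}(-qabt^{-i};q)_\infty,
\end{equation}
which is also a limiting case of van Diejen's multiple Bailey sum \cite{vD}.

\subsection{Adding a variable}
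For $z\in\Om_n(\al)$ and $w\in\Om_{n-1}(t^{1/2}\al)$ write $w\prec z$ if
$t^{-1/2}z_{i+1}\le w_i\le t^{1/2}z_i$ for all $i$. Let $\La(z,\cdot)$ be the
probability distribution on this finite set that is proportional to
\[
\prod_{i<j}[w_i,w_j]_1\prod_i\om(w_i)\psi_i(w_i),\qquad
\psi_i(v)=\prod_{j\le i}[z_j,v]_{\theta-1}\prod_{j>i}[v,z_j]_{\theta-1}.
\]
Put $(\La f)(z)=\sum_{w\prec z}\La(z,w)f(w)$. This is a normalized form of
Okounkov's $q$-integral. The next lemma is the discrete counterpart of
\cite[Cor.~3.6]{R2}, and we prove it by Okounkov's vanishing argument.

We need the interpolation polynomials $P^*_\nu(c)$, $c>0$, of \cite{Ok},
\cite[\S3]{R1}. They are monic and triangular in the dominance order, and their
top homogeneous part does not depend on $c$. At the points
$z^\mu=(\eta_n(\mu),\dots,\eta_1(\mu))/c$ they vanish unless $\nu\subset\mu$,
and they do not vanish at $z^\nu$. Moreover,
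\begin{equation}\label{eq:Pstar}
A(c,d)P^*_\nu(q^{-1/2}c)=q^{-|\nu|/2}\textstyle\prod_i(cd+\eta_i)\,P^*_\nu(c).
\end{equation}

\begin{lemma}\label{lem:link}
For $\nu\in\Par_{n-1}$ and $abcd\notin q^{\N_0}t^{\N_0}$, the function
$\La K_\nu(t^{-1/2}\ba)$ is a non-zero multiple of $K_{(\nu,0)}(\ba)$.
\end{lemma}

\begin{proof}
Let $p(v)=\prod_j(x(v)-x(z_j))$. For every $i$,
\begin{equation}\label{eq:pearson}
\psi_i(v)\,p(t^{-1/2}v)=\psi_i(v/q)\,p(t^{1/2}v/q).
\end{equation}
Let $I_i$ denote summation over the range of $w_i$ with weight $\om\psi_i$. The
factor $p(t^{-1/2}v)$ vanishes at the top of this range, and $p(t^{1/2}v)$ at
the bottom. By telescoping, every $I_i$ annihilates
\[
\bigl(p(t^{-1/2}v)\,x(q^{-1/2}v)^k-p(t^{1/2}v)\,x(q^{1/2}v)^k\bigr)/\om(v),
\qquad k\ge0.
\]
This is a polynomial in $x(v),x(z_1),\dots,x(z_n)$ of total degree $n-1+k$, in
which $x(v)^{n-1+k}$ has a non-zero coefficient. Hence
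$I_i(x^m)=\sum_{k=0}^{n-2}r_{m,k}I_i(x^k)$, where the $r_{m,k}$ are polynomials
of degree at most $m-k$ that do not depend on $i$ or $\al$.

For a polynomial $f$, expand $f\prod_{i<j}[w_i,w_j]_1$ in alternants
$\det(x(w_i)^{m_j})$. Each contributes $\pm\det(r_{m_j,k})$ to $\La f$. So
$\La$ maps polynomials to polynomials, independently of $\al$ and without
raising the degree.

The points $w\prec z^\mu$ are the interpolation points for $t^{-1/2}c$ with
labels $\mu_{i+1}\le\mu_i'\le\mu_i$. Thus $\La P_\nu^*(t^{-1/2}c)$ vanishes at
$z^\mu$ for $\nu\not\subset\mu$, but not at $z^{(\nu,0)}$. It is therefore a
non-zero multiple of $P^*_{(\nu,0)}(c)$, and the top homogeneous parts show
that the factor is independent of $c$. So $\La$ is injective on polynomials,
and \eqref{eq:Pstar} gives
\[
A(c,d)\La=t^{n-1}(1+cd)\,\La A(t^{-1/2}c,t^{-1/2}d),
\]
first for $c>0$ and then for all $c,d$. Using this twice, we see that
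$\La K_\nu(t^{-1/2}\ba)$ is an eigenfunction of $L(\ba)$ with eigenvalue
$E_{(\nu,0)}$. This proves the lemma for generic $\ba$, and continuity does the
rest.
\end{proof}

\subsection{Finite grids}\label{ssec:finite}
Let $1/c\in\al q^\Z$ and $-cd=q^Nt^{n-1}$ with $N\in\N_0$. Then $W_\ba$
vanishes outside the \emph{box}
\[
\{z\in\Om_n(\al)\mid z_1\le1/c,\ z_n\ge-d\}=\{z^\mu\mid\mu_1\le N\}.
\]
By triangularity the $P_\nu^*(c)$ with $\nu_1\le N$ restrict to a basis of the
functions on the box, and hence so do the $K_\nu(\ba)$ with $\nu_1\le N$.

Normalize $W_\ba$ to have mass one. For generic $a,b$ the symmetry of $L(\ba)$
shows that it annihilates all $K_\nu$ with $\nu\ne0$. So it represents the
Koornwinder functional, and the $K_\nu$ are orthogonal. This is the $q$-Racah
orthogonality of \cite{vDS}. Since $\La$ preserves the value at the point with
label $0$, the norm recurrence \cite[Cor.~3.7]{R2} reads
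\begin{equation}\label{eq:cnu}
\frac{\|\La K_\nu(t^{-1/2}\ba)\|^2}{\|K_\nu(t^{-1/2}\ba)\|^2}
=\prod_{i=1}^{n-1}
\frac{(t^{n-i},te/\eta_i;q)_{\nu_i}}{(t^{n-i+1},e/\eta_i;q)_{\nu_i}},
\qquad e=qabcd .
\end{equation}
Here $\eta_i=q^{\nu_i}t^{n-i}$, and the norms refer to the normalized weights
for $\ba$ and $t^{-1/2}\ba$. By continuity these facts persist at non-generic
$a,b$ at which the polynomials and the normalized weights are regular.

\section{Spectral decomposition and density of polynomials}\label{sec:spec}

In this section $\fp$ is admissible, $\rho=\rho^\fp$ and $L=L(a,b,0,0)$. We
diagonalize $L$ and then apply the result to the moment problem.

\subsection{The self-adjoint operator}
For even $N$ take $c=q^{N/2}/\al$ and $d=-\al q^{N/2}t^{n-1}$. Let $\rho^N$ be
the normalization of $W_\ba$, and let $L^N=L(\ba)$. On the box
$0<\vp_c\vp_d\lesssim1$ uniformly in $N$, and $\vp_c\vp_d\to1$ pointwise. So
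the total masses converge and $\rho^N\to\rho$ in $\ell^1$. On the unweighted
space $\ell^2(\Om_n(\al))$ put $\tilde L=\rho^{1/2}L\rho^{-1/2}$. Define
$\tilde L^N$ likewise on the box, and extend it by zero.

\begin{prop}\label{prop:L}
We have $|\tilde L^N(z,z'')|\lesssim1/\om(z)$ uniformly in $N$. The operator
$L$ is self-adjoint and Hilbert--Schmidt on $L^2(\rho)$, and
$\tilde L^N\to\tilde L$ in norm.
\end{prop}

\begin{proof}
Write $A=A(a,c)$ and $B=A(q^{1/2}b,q^{1/2}d)$. By \eqref{eq:adjA},
\[
|A(z,z')B(z',z'')|^2\frac{W_\ba(z)}{W_\ba(z'')}
=|A(z,z')B(z',z)|\,|A(z'',z')B(z',z'')|.
\]
Since $c\,\om(z_i)$ and $d\,\om(z_i)$ are uniformly bounded on the box,
\[
|A(z,z')B(z',z)|\lesssim\prod_i
\frac{|(1-au_i)(1-cu_i)(1+qb/u_i)(1+qd/u_i)|}{\om(z_i)^2}
\lesssim\frac1{\om(z)}.
\]
This gives the bound. Each row has at most $3^n$ non-zero entries and
$\sum_z\om(z)^{-2}<\infty$, so entrywise convergence implies Hilbert--Schmidt
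convergence.

The matrix $\tilde L$ is symmetric. By \eqref{eq:E}, interchanging $a$ and $b$
does not change $L$ on polynomials. Polynomials take arbitrary values on finite
subsets of the grid, so the entries of $L$ are symmetric in $a,b$, and hence
real.
\end{proof}

\subsection{Eigenfunctions for $L$}
A \emph{label} is a pair $(\la,\mu)\in\Par_r\times\Par_s$ with $r+s=n$. The
lengths $r,s$ are part of the label, and for $ab=0$ we allow only $s=0$. We
attach to it the set
\[
Y=\{q^{\la_i}t^{r-i}\mid1\le i\le r\}\cup
\{-ab\,q^{1+\mu_j}t^{s-j}\mid1\le j\le s\}.
\]
For $ab>0$ let $\Phi^\fp=(-1)^{l_1+\dots+l_n}(\rho^{\fp^*}/\rho^\fp)^{1/2}$. On
the grid this is a constant multiple of $1/\chi_{a,b}$, so
$|\Phi^\fp|\asymp\om^\gamma$. Starting from $\Psi_{\emptyset,\emptyset}=1$ we
define real functions on $\Om_n(\al)$ by
\begin{equation}\label{eq:Psi}
\begin{gathered}
\Psi^\fp_{\emptyset,\mu}=\Phi^\fp\,\Psi^{\fp^*}_{\mu,\emptyset},\qquad
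\Psi^\fp_{(\la,0),\mu}=\La\Psi^{\fp_t}_{\la,\mu},\\
\Psi^\fp_{\la+1^r,\mu}=R(a,b,0,0)\Psi^{\fp_q}_{\la,\mu}\quad(r\ge1).
\end{gathered}
\end{equation}
Each value is a finite sum of explicit terms. By \eqref{eq:K} and Lemma
\ref{lem:link}, $\Psi_{\la,\emptyset}$ is a non-zero multiple of
$K_\la(a,b,0,0)$.

\begin{prop}\label{prop:eigen}
The $\Psi_{\la,\mu}$ are non-zero and mutually orthogonal in $L^2(\rho)$, and
$L\Psi_{\la,\mu}=\bigl(\prod_{y\in Y}y\bigr)\Psi_{\la,\mu}$. The three rules
\eqref{eq:Psi} multiply the squared norm by
\begin{equation}\label{eq:norms}
1,\qquad
\frac{(t;q)_\infty}{(t^n;q)_\infty}
\prod_{y\in Y\setminus\{1\}}\frac{(ty;q)_\infty}{(y;q)_\infty},\qquad
q^{-n}\prod_{i=0}^{n-1}(t^i+ab)\prod_{y\in Y}(1-y),
\end{equation}
respectively, where $n$ and $Y$ belong to the left-hand side of the rule.
\end{prop}

\begin{proof}
Define $\Psi^N_{\la,\mu}$ by \eqref{eq:Psi} with $R(a,b,c,d)$ in place of
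$R(a,b,0,0)$. Here $c,d$ are rescaled along with $a,b$ and are not affected by
$*$. Then $\Psi^N_{\la,\mu}\to\Psi_{\la,\mu}$ pointwise. We claim that for
large $N$ the function $\Psi^N_{\la,\mu}$ agrees on the box with a non-zero
multiple of $K_\nu(\ba)$, where
\begin{equation}\label{eq:nu}
\nu=(N-\mu_s,\dots,N-\mu_1,\la_1,\dots,\la_r).
\end{equation}
On the box, $\La f$ and $R(\ba)f$ involve only values of $f$ on its own box,
and $R(\ba)$ raises $N$ by one. So the last two rules preserve the claim, by
Lemma \ref{lem:link} and \eqref{eq:K}. For the first rule, \eqref{eq:shift}
gives in one variable
\[
\frac{\chi_{a,b}(z)}{\chi_{q^{-1/2}a,q^{1/2}b}(z')}
=\ii q^{3/4}b\,\frac{1-b^*u}{1-au}.
\]
Applying this to both factors of $L(\ba)$ we get
\[
L(a,b,c,d)\,\Phi^\fp f=(-qab)^n\,\Phi^\fp\,L(b^*,a^*,c,d)f .
\]
Here $r=0$ and $\eta_i(\nu)\eta_{n+1-i}(\mu)=-cd$, so \eqref{eq:E} shows that
$\Phi^\fp K_\mu(a^*,b^*,c,d)$ has eigenvalue $E_\nu$. It is therefore
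proportional to $K_\nu(\ba)$ on the box, for generic $a,b$ and then by
continuity. The claim follows.

As $N\to\infty$, the pair $(\eta_i(\nu),e/\eta_i(\nu))$ tends to $(0,y)$ for
$i\le s$ and to $(y,0)$ for $i>s$, with $y$ running through $Y$. Hence
$E_\nu\to\prod_{y\in Y}y\neq0$, and \eqref{eq:cnu} tends to the second factor
in \eqref{eq:norms}. By \eqref{eq:adjR} and \eqref{eq:K}, the third rule
multiplies the squared norm for the unnormalized weights by
\[
q^{-n}t^{\binom n2}\prod_i(1-\eta_i)(1-e/\eta_i),
\]
with $\eta_i$ taken for the new partition. Together with \eqref{eq:Z} this
gives the third factor in the limit. The factor for the first rule tends to $1$
by the definition of $\Phi^\fp$. So $\|\Psi^N_{\la,\mu}\|$ has a finite
positive limit.

Let $v^N_{\la,\mu}=(\rho^N)^{1/2}\Psi^N_{\la,\mu}/\|\Psi^N_{\la,\mu}\|$. The
eigenvalue equation and Proposition \ref{prop:L} give
$|v^N_{\la,\mu}|\lesssim1/\om$ uniformly for large $N$. These unit vectors
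therefore converge in $\ell^2$, and the norms, the orthogonality and the
eigenvalue equation pass to the limit.
\end{proof}

\subsection{Spectral decomposition of $L$}
Completeness depends on the following uniqueness property.

\begin{lemma}\label{lem:key}
Let $\ka>-1$. If $f\in\ell^2(V\om^\ka)$ on a grid and $Df=0$, then $f=0$.
\end{lemma}

\begin{proof}
Fix $c$ as in \S\ref{ssec:finite} and let $N$ vary. Implied constants will not
depend on $N$. For this proof choose $a,b$ by $a^*=q^\ka c$ and $b^*=d$, so
that $e=q^{-1-\ka}>1$. On the box the weight is proportional to
$V\vp_c\vp_d/(\vp_{a^*}\vp_{b^*})$. This is positive, and it is
$\asymp V\om^\ka$ by \eqref{eq:growth}. With $c'=t^{-1/2}c$ and
$d'=t^{-1/2}d$, the weight in $n-1$ variables is proportional to
\[
V\,\frac{\vp_{c'}\,\vp_{d'}}{\vp_{tq^\ka c'}\,\vp_{td'}}
\asymp V\om^{\ka+\theta}
\]
on its box. By \eqref{eq:V} the total masses are comparable to products of
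geometric sums with increasing terms. They are therefore $\asymp q^{-Nm}$ and
$\asymp q^{-Nm'}$, where
\[
m=n(1+\ka)+\theta n(n-1),\qquad m'=(n-1)(1+\ka+\theta)+\theta(n-1)(n-2).
\]
Note that $m-m'=1+\ka+\theta(n-1)$.

Expand $f$ on the box in the $K_\nu(\ba)$, $\nu_1\le N$. Since $Df$ vanishes on
the box for $q^{-1/2}\ba$, \eqref{eq:K} shows that only terms with $\nu_n=0$
occur. By Lemma \ref{lem:link}, $f=\La g_N$ on the box for some $g_N$. The
right-hand side of \eqref{eq:cnu} now equals
\[
t^{|\nu|}\prod_{i=1}^{n-1}
\frac{(t^{n-i},q^{2+\ka}t^{n-i-1};q)_{\nu_i}}
{(t^{n-i+1},q^{2+\ka}t^{n-i};q)_{\nu_i}}\gtrsim t^{(n-1)N}.
\]
By orthogonality, with sums over the boxes,
\[
1\gtrsim\sum|f|^2V\om^\ka\gtrsim
q^{-N(m-m')}\,t^{(n-1)N}\sum|g_N|^2V\om^{\ka+\theta}.
\]
The factor in front of the last sum is $q^{-N(1+\ka)}\to\infty$, so $g_N\to0$
pointwise. Since $\La(z,\cdot)$ has finite support and does not depend on $N$,
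we get $f(z)=0$ whenever $z_1\le1/c$. Finally, $c$ can be taken arbitrarily
small.
\end{proof}

\begin{thm}\label{thm:basis}
For every admissible $\fp$ the functions $\Psi_{\la,\mu}$ form an orthogonal
basis of $L^2(\rho^\fp)$, with norms given by \eqref{eq:norms}. Those with
$s=0$ span the polynomials, and those with $s\ge1$ form a basis of the
orthocomplement. The spectrum of $L$ consists of $0$, which is not an
eigenvalue, and the eigenvalues
$(-qab)^sq^{|\la|+|\mu|}t^{\binom r2+\binom s2}$.
\end{thm}

\begin{proof}
Let $f\in L^2(\rho)$ be orthogonal to all $\Psi_{\la,\mu}$, and let $\delta>0$.
The $i$-th factor of $E_\nu$ is $O(q^{\nu_i}+ab\,q^{N-\nu_i}+q^{N/2})$. So
there is a finite set $F$ of labels such that, for large $N$, we have
$|E_\nu|\le\delta$ for all $\nu$ with $\nu_1\le N$ that do not come from $F$
via \eqref{eq:nu}. Expanding $\tilde f=\rho^{1/2}f$ in the orthonormal
eigenbasis of $\tilde L^N$ gives
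\[
\|\tilde L^N\tilde f\|^2\le\delta^2\|f\|^2+
C\sum_{(\la,\mu)\in F}|\langle\tilde f,v^N_{\la,\mu}\rangle|^2 .
\]
The sum tends to $0$ as $N\to\infty$, and $\delta$ is arbitrary. Hence $Lf=0$.

It remains to show that $Lf=0$ implies $f=0$. Put
\[
h=A(q^{1/2}b,0)f,\qquad f_1=\chi_{b,0}\,f,\qquad f_2=\chi_{q^{-1/2}a,0}\,h.
\]
By \eqref{eq:gauge}, $Df_2=0$ and $Df_1$ is a constant multiple of
$\chi_{q^{1/2}b,0}h$. Admissibility ensures that these functions $\chi$ have no
zeros on their grids.

Suppose $ab>0$, and let $\ka=\log_q|a/b|\in(-1,1)$. By \eqref{eq:growth},
$f_1\in\ell^2(V\om^{-\ka})$. Since $C_\si\lesssim1/\om$, we get
$Df_1\in\ell^2(V\om^{2-\ka})$. Using \eqref{eq:growth} again,
$|f_2|\asymp\om^{1-\ka}|Df_1|$, so $f_2\in\ell^2(V\om^\ka)$. For $a=b=0$ we
have $|f_2|\asymp|Df_1|$, and both $f_1$ and $f_2$ lie in $\ell^2(V)$. In
either case Lemma \ref{lem:key} gives $f_2=0$. Then $Df_1=0$, and the lemma
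gives $f=0$.
\end{proof}

\subsection{Solutions on the grid and density in $L^p$}
By orthogonality, the integral of a polynomial against $\rho^\fp$ does not
depend on $\al$. A \emph{solution} is a positive measure that gives all
polynomials these integrals. Consider the operator
\[
T=\prod_{i=0}^{n-1}(t^i+qab)^{-1}\,A(q^{1/2}a,q^{1/2}b),
\]
which takes functions on the grid of $\fp$ to functions on the grid of
$\fp_{1/q}$. In a power $T^k$ the parameters are updated at each step.

\begin{thm}\label{thm:solutions}
Let $k\ge0$ be the least integer with $q^{k+1}ab<t^{n-1}$, and let $f\ge0$ be a
function on $\Om_n(\al)$. Then $f\rho^\fp$ is a solution if and only if
$T^kf=1$, and every such $f$ is bounded.

In particular, if $qab<t^{n-1}$ then $\rho^\fp$ is the only solution carried by
$\Om_n(\al)$. If $qab\ge t^{n-1}$, it is not even an extreme point of the set
of solutions.
\end{thm}

\begin{proof}
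Let $ab=0$, so that $k=0$. At any point $z$, Bessel's inequality for a solution
$f\rho$ and Parseval's identity for $\rho$ give
\[
f(z)\rho(z)\le\Bigl(\sum_\la\Psi_{\la,\emptyset}(z)^2/
\|\Psi_{\la,\emptyset}\|^2\Bigr)^{-1}=\rho(z).
\]
Both measures have mass one, so $f=1$.

Now let $ab>0$. We have $T1=1$. The one-variable factors in $T$ are
$(1-q^{1/2}au)(1-q^{1/2}bu)/(1+u^2)$, so the non-zero entries of $T$ are
positive and $\asymp1$. Every column contains such an entry. Hence
\begin{equation}\label{eq:bounded}
f\ge0\text{ and }Tf\text{ bounded}\quad\Longrightarrow\quad f\text{ bounded}.
\end{equation}
By \eqref{eq:adjA},
\[
\sum(Tf)\,h\,\rho^{\fp_{1/q}}=t^{-\binom n2}\sum f\,(A(0,0)h)\,\rho^\fp .
\]
Taking $h=\om^{2m}$ shows that $f\rho^\fp$ and $(Tf)\rho^{\fp_{1/q}}$ have
finite moments simultaneously. By \eqref{eq:K}, $A(0,0)$ is a bijection of the
polynomials. So one of these measures is a solution if and only if the other
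is. In view of \eqref{eq:bounded}, the first assertion is thereby reduced to
$k=0$, that is, to $\gamma>\theta(n-1)$.

Let $f\rho$ be a solution in this case. We first show that $f$ has polynomial
growth. Fix $z$ and put $m_i=\lfloor|\log_qz_i|\rfloor$. Since $\om^2=x^2+4$,
the function $P(\zeta)=\sum_{\tau\in S_n}\prod_i\om(\zeta_{\tau(i)})^{2m_i}$ is
a positive polynomial, and $P(z)\ge\prod_iq^{-2m_i^2}$. Summing Gaussians in
the bound $\rho\lesssim\om^CG^{1/2}$ gives
$\sum P\rho\lesssim\prod_iq^{-m_i^2-C'm_i}$. Therefore
\[
f(z)\rho(z)\le\frac{\sum P\rho}{P(z)}\lesssim\om(z)^{C''}G(z)^{1/2}.
\]
Since $\rho\asymp V\om^{-\gamma}G^{1/2}$, we get $f\lesssim\om^m$ for some $m$.
Then $T^jf=O(\om^m)$ for each $j$, with the same $m$.

Let $\rho_j$ be the measure for $\fp_{q^{-j}}$, and let $\rho^0$ be the measure
with $a=b=0$ on the same grid. By \eqref{eq:growth},
$\rho_j^2/\rho^0\asymp V\om^{-2\gamma-2j}$. So for large $j$ the function
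$(T^jf-1)\rho_j/\rho^0$ lies in $L^2(\rho^0)$. It is orthogonal to all
polynomials, and Theorem \ref{thm:basis} gives $T^jf=1$.

Suppose that $T^jf=1$ for some $j\ge1$. Then $T^{j-1}f$ is bounded by
\eqref{eq:bounded}. Put $h=\chi\cdot(T^{j-1}f-1)$, where $\chi$ has the
parameters of $\fp_{q^{1-j}}$. Then $Dh=0$ by \eqref{eq:gauge}, and
$h=O(\om^{-\gamma})$. By \eqref{eq:V}, $h\in\ell^2(V\om^\ka)$ for
\[
-1<\ka<-1+2\bigl(\gamma-\theta(n-1)\bigr).
\]
Lemma \ref{lem:key} gives $T^{j-1}f=1$, and by descent $f=1$.

Finally, let $\gamma\le\theta(n-1)$. The one-variable function $\Phi$ for
$\fp_{t^{n-1}}$ has modulus $\asymp\om^{\gamma-\theta(n-1)}$, so it is bounded.
Since $\La$ takes averages, $g=\La^{n-1}\Phi=\Psi_{0^{n-1},(0)}$ is bounded
too. It is non-zero and orthogonal to the polynomials. So
$(1\pm\varepsilon g)\rho$ are distinct solutions for small $\varepsilon>0$.
\end{proof}

\begin{thm}\label{thm:Lp}
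Let $\fp$ be admissible and $0<p<\infty$. The polynomials are dense in
$L^p(\rho^\fp)$ if and only if
\[
\begin{cases}
p\le2&\text{when }ab=0,\\
p\le1&\text{when }0<qab<t^{n-1},\\
p<1&\text{when }qab\ge t^{n-1}.
\end{cases}
\]
\end{thm}

\begin{proof}
Let $\rho^0$ be the measure with $a=b=0$, and let $1/p+1/p'=1$. Density in
$L^p(\rho^0)$ for $p\le2$ follows from Theorem \ref{thm:basis}. For $p>2$ take
$\fp'=(\ii,-\ii;\al)$. The function $\Phi^{\fp'}\rho^{\fp'}/\rho^0$ is
$O(\om^CG^{-1/2})$, so it lies in $L^{p'}(\rho^0)$, and it annihilates the
polynomials.

Let $ab>0$. For $p>1$ the function $\Phi^\fp\in L^{p'}(\rho)$ annihilates the
polynomials. For $p=1$, density fails exactly when there is a bounded real
annihilator $g\ne0$. Such a $g$ gives a second solution
$(1+\varepsilon g)\rho$, so by Theorem \ref{thm:solutions} and its proof it
exists exactly when $qab\ge t^{n-1}$.

For $p<1$ we have $\rho/(\rho^0)^{p/2}\lesssim\om^CG^{(1-p)/2}$. H\"older's
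inequality then gives $\sum|h|^p\rho\lesssim\|h\|^p_{L^2(\rho^0)}$. So
polynomials approximate the finitely supported functions, which are dense in
$L^p(\rho)$.
\end{proof}

\section{Infinitely many variables}\label{sec:infinite}

In this section $b=\bar a$ is non-real or zero, so that $\fp_{t^{-n}}$ is
admissible for every $n$. Let $\Om_n$, $\rho_n$ and $\Psi^{(n)}_{\la,\mu}$ be
its grid, measure and basis in $n$ variables. Thus
$z_i=\al t^{i-1-n/2}q^{l_i}$, and $\prec$ is the usual interlacing of the
vectors $l$. Put $\|z\|=\max_i|l_i|$.

Let $\iota\colon\Om_n\to\Om_{n+1}$ repeat the middle entry
$l_{\lceil n/2\rceil}$, and let $\Om_\infty$ be the union of the $\Om_n$ along
these embeddings. A point of $\Om_\infty$ is given by an integer $m$ and two
partitions $\xi,\xi'$, through
\[
l=(m-\xi_1,m-\xi_2,\dots,m+\xi'_2,m+\xi'_1).
\]
A label now consists of an arbitrary partition $\la$, an integer $s\ge0$ and
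$\mu\in\Par_s$, again with $s=0$ if $ab=0$. It determines
$\Psi^{(n)}_{\la,\mu}$ for all large $n$ by padding $\la$ with zeros.

\begin{thm}\label{thm:infinite}
The limits $\rho_\infty=\lim\rho_n$ and
$\Psi^\infty_{\la,\mu}=\lim\Psi^{(n)}_{\la,\mu}$ exist at every point of
$\Om_\infty$, and $\rho_\infty$ is a strictly positive probability measure. The
$\Psi^\infty_{\la,\mu}$ form an orthogonal basis of $L^2(\rho_\infty)$. If
$\Psi^{(n)}_{\la,\mu}$ is defined and $Y$ is its attached set, then
\begin{equation}\label{eq:norminf}
\|\Psi^\infty_{\la,\mu}\|^2=\|\Psi^{(n)}_{\la,\mu}\|^2\,
\frac{\prod_{j=1}^n(t^j;q)_\infty}{\prod_{y\in Y}(ty;q)_\infty}.
\end{equation}
\end{thm}

For the proof, note that $\sum_z\rho_n(z)\La(z,w)=\rho_{n-1}(w)$. Indeed, on
boxes both sides are probability measures annihilating the $K_\nu$ with
$\nu\ne0$, and the identity passes to the $\ell^1$-limit. So there is a Markov
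chain $(X_n)$ in which $X_n$ has law $\rho_n$ and the backward transition
probabilities are given by $\La$.

\begin{lemma}\label{lem:freeze}
Almost surely $X_{n+1}=\iota X_n$ for all large $n$. The resulting limit
$X_\infty$ takes every value in $\Om_\infty$ with positive probability.
\end{lemma}

\begin{proof}
We first show that $\|X_n\|$ stays bounded. Put $a_n=t^{n/2}a$, and let $H_n$
be $|\vp_{a_n/q}/\vp_{a_n}|^2$ if $a\ne0$ and $|\vp_{\ii t^{n/2}}|^2$ if $a=0$.
Explicitly, $H_n(z)$ equals
\[
\prod_i|1-a_nz_i|^2|1+a_n/z_i|^2\quad\text{or}\quad
\prod_i(-q^2t^nz_i^2,-q^2t^n/z_i^2;q^2)_\infty .
\]
By \eqref{eq:Z} the expectation of $H_n(X_n)$ is bounded in $n$. Since
$z_{i+1}\le tz_i$, and $a\notin\R$ in the first case, we have
$H_n(z)\gtrsim t^n(z_1^2+z_n^{-2})\gtrsim q^{-2\|z\|}$ uniformly in $n$. By
interlacing, $\|X_n\|$ is non-decreasing. Hence it is almost surely bounded.

Fix $K$. Let $w\in\Om_n$ with $\|w\|\le K$, and let $w\prec z$. From now on
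constants may depend on $K$ but not on $n$. An \emph{outward step} divides a
coordinate of index $i\le\lceil n/2\rceil$ by $q$, or multiplies one of larger
index by $q$. For outward steps that preserve $w\prec z$ we claim:
\begin{enumerate}
\item[(i)] a step of $w_i$ multiplies $\La(z,w)$ by a factor
$\asymp t^{-|n-2i|}$;
\item[(ii)] a step of $z_i$ multiplies $\rho_{n+1}(z)$ by a factor
$\lesssim q^{2|l_i|}$, where $l$ is the vector of $z$.
\end{enumerate}
Let $v$ be the moving coordinate. Each factor is a product of a one-variable
term and of one term for every other coordinate $\zeta$. In (i) these terms
come from \eqref{eq:pearson} and from $[w_i,w_j]_1$. In (ii) they are
\[
\prod_{u'\in\{\zeta,-1/\zeta\}}
\frac{(t+uu')(1+uu'/q)}{(1+uu')(1+tuu'/q)},
\]
with $u=v$ if $v$ increases and $u=-1/v$ if it decreases.

Each term is $\asymp1$. It equals $1+O(\om(v)/\om(\zeta))$ if
$\om(\zeta)>\om(v)$, and $c_0+O(\om(\zeta)/\om(v))$ otherwise. In (i),
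$c_0=q/t$ for $\zeta=z_j$ and $c_0=1/q$ for $\zeta=w_j$. In (ii), $c_0=t^{-2}$.
The errors are summable because consecutive coordinates have ratio at most $t$,
and each of $z,w$ has $|n-2i|+O(1)$ coordinates of the second kind. The
one-variable term is $\asymp1$ in (i). In (ii) it is
$\asymp\om(v)^{-4}(1+t^n\om(v)^2)$, where
$\om(v)\asymp t^{-|n-2i|/2}q^{-|l_i|}$. This proves (i) and (ii).

Every $z\succ w$ arises from $\iota w$ by outward steps. At most $2K$ of them
move a coordinate other than the first and the last, and those coordinates have
at most $4^K$ configurations. So (ii) gives
\[
\sum_{z\succ w}\rho_{n+1}(z)\lesssim\rho_{n+1}(\iota w).
\]
Likewise there are at most $4^K$ points $w'\prec\iota w$, and $w$ arises from
each by at most $2K$ outward steps. So (i) gives $\La(\iota w,w)\gtrsim1$.

If $z\succ w$ and $z\neq\iota w$, then some $w_i$ admits an outward step that
preserves $w\prec z$. If $w$ lies in the range of $\iota^j$, it has a run of
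$j+1$ equal entries around the middle, which forces $|n-2i|\ge j-O(1)$. Then
$\La(z,w)\lesssim t^j$ by (i). For such $w$ we conclude that
\[
\mathbb P(X_{n+1}\ne\iota w\mid X_n=w)\le
Ct^j\,\mathbb P(X_{n+1}=\iota w\mid X_n=w).
\]
So from any state with $\|w\|\le K$ the chain follows $\iota$ forever with
probability at least $\prod_{j\ge0}(1+Ct^j)^{-1}>0$, whatever the value of $n$.
This gives the second assertion. The first follows from L\'evy's zero-one law,
because $\|X_n\|$ is almost surely bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
By Lemma \ref{lem:freeze}, $\rho_n$ converges to the law $\rho_\infty$ of
$X_\infty$, which is strictly positive. Since
$\Psi^{(n+1)}_{\la,\mu}=\La\Psi^{(n)}_{\la,\mu}$, the sequence
$\Psi^{(n)}_{\la,\mu}(X_n)$ is a reverse martingale. It converges almost surely
and in $L^2$. By the lemma, $\Psi^{(n)}_{\la,\mu}$ therefore converges at each
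point of $\Om_\infty$, and the martingale limit is
$\Psi^\infty_{\la,\mu}(X_\infty)$. Orthogonality passes to the limit. By
\eqref{eq:norms}, the step from $n+j-1$ to $n+j$ variables multiplies the
squared norm by
\[
\frac{(t^j;q)_\infty}{(t^{n+j};q)_\infty}
\prod_{y\in Y}\frac{(t^{j+1}y;q)_\infty}{(t^jy;q)_\infty},
\]
and the product over $j\ge1$ telescopes to \eqref{eq:norminf}.

Let $f\in L^2(\rho_\infty)$ be orthogonal to all $\Psi^\infty_{\la,\mu}$. Since
$f(X_\infty)$ is measurable with respect to the tail of the chain, it is
orthogonal to every $\Psi^{(n)}_{\la,\mu}(X_n)$. By Theorem \ref{thm:basis} it
is then orthogonal to the indicator of $\{X_n=z\}$ for every $z\in\Om_n$.
Letting $n\to\infty$ gives $f(z)\rho_\infty(z)=0$.
\end{proof}

\section{The special case of one variable}\label{sec:special}

\subsection*{Non-symmetric Al-Salam--Chihara polynomials}
For $n=1$ the parameter $t$ disappears, and $Q^{a,b}_j=K_j(a,b,0,0)$ satisfies
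\[
xQ_j=Q_{j+1}-(a+b)q^{-j}Q_j+q^{-j}(1-q^j)(1+abq^{1-j})Q_{j-1}.
\]
Every pair with $a+b\in\R$, $ab>0$ and $q<|a/b|<1/q$ is admissible for suitable
$\al$. Together with $a=b=0$, this is the whole indeterminate range of this
recurrence for $a+b\in\R$, $ab\ge0$, see \cite[Thm.~3.2]{AI}. For $ab>0$,
Theorem \ref{thm:basis} gives the orthogonal basis
\[
\{Q_j^{a,b}\}_{j\ge0}\ \cup\ \{\Phi^\fp Q_j^{a^*,b^*}\}_{j\ge0},
\]
with eigenvalues $q^j$ and $-abq^{j+1}$. For $a=-b=\ii\sqrt\beta$ this is
\cite[Thm.~3.9]{CK}, where the variable is $-x/2$.

\subsection*{Solutions on the grid}
For $n=1$ the kernel of $D^k$ consists of the polynomials of degree less than
$k$. By \eqref{eq:gauge} and Theorem \ref{thm:solutions}, the solutions carried
by the grid are exactly the non-negative measures
\[
(1+\Phi^\fp P)\,\rho^\fp,\qquad\deg P<k,
\]
where $k\ge0$ is least with $q^{k+1}ab<1$. All these functions $\Phi^\fp P$ are
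bounded, so the solutions form a convex set of dimension $k$. In particular,
the measures of \cite{CI}, \cite{CK} are extreme points of the solution set if
and only if $\beta<1/q$. At $\beta=1/q$ we have $k=1$ and $\Phi^\fp=(-1)^l$.
The set is then the segment between the two $N$-extremal measures that appear
in \cite[\S4]{CK}.

\end{document}
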